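\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\title[The snake lemma and Postnikov invariants]
{Six-term exact sequences, the snake lemma and Postnikov invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\newcommand{\trl}[1]{^{\le {#1}}}
\newcommand{\trr}[1]{^{\ge {#1}}}
\newcommand{\Toda}[3]{\langle {#1},{#2},{#3} \rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Der}[1]{\mathbf{D}^b({#1})}
\newcommand{\Sto}{\v S\v tov\'\i\v cek}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

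\begin{document}

\begin{abstract}
By a theorem of \Sto, an exact sequence with six terms in the heart of
a t-structure is the homology of a triangle precisely when a certain
Toda bracket contains zero. We give a short proof, which rests on the
naturality of Postnikov invariants and on the five lemma.
\end{abstract}

\maketitle

% -----------------------------------------------------------------------------
\section{Introduction and preliminaries}

The snake lemma turns a morphism between two short exact sequences in
an abelian category $\A$ into an exact sequence
$$
0 \to A \overset{a}\longrightarrow
B \overset{b}\longrightarrow
C \overset{c}\longrightarrow
D \overset{d}\longrightarrow
E \overset{e}\longrightarrow
F \to 0. \eqno{(*)}
$$
The sequences obtained in this way are those which occur as the
homology of a triangle in $\Der\A$, see~\cite[\S 1]{S}. Deciding which
sequences these are is therefore a special case of the following
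problem.

\begin{question}
Suppose that $\A$ is the heart of a t-structure on a triangulated
category $\T$. When is $(*)$ the homology of a triangle in $\T$?
\end{question}

For five terms, Neeman~\cite{N} showed that the only obstruction is a
class in $\Ext^3$. For longer sequences he obtained necessary
conditions of the same kind. \Sto~\cite[Theorem 2]{S} settled the case
of six terms by means of a Toda bracket, answering a question of
Deligne, and he showed that Neeman's conditions do not suffice there.
His proof, the only one we know of, first reduces to bounded objects.
It then builds four octahedra, compares their edges with the given
morphisms up to automorphisms, and goes through the construction
backwards for the converse.

Our purpose is to give a simpler proof of that theorem. The condition
on the bracket just says that the class of $c$ in
$\Hom_\T(\Coker c,(\Ker c)[2])$ is induced by a morphism $E \to B[2]$.
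In a triangle with homology $(*)$, such a morphism is already present:
it is the Postnikov invariant of the object whose homologies are $B$
and $E$. Conversely, we take the given morphism as the Postnikov
invariant of an object and complete that object to a triangle. Both
implications are read off from the same diagram.

The auxiliary objects $W$ and $V$ below come from~\cite{S}, up to a
shift. What changes is that we compare them through their Postnikov
invariants, for which arbitrary morphisms of triangles are good
enough. The four octahedra and the reduction to bounded objects then
disappear. We invoke the octahedral axiom just once, to describe the
cone of $c$, and we use no result of~\cite{N} or~\cite{S}.

\smallskip

By a triangle we always mean a distinguished one. Triangles are
preserved by rotation and by changing the signs of two of their
morphisms. By (TR3) we mean the axiom that a commutative square between
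two triangles extends to a morphism of triangles. In composites we
often use the same letter for a morphism and its shifts.

Let $H^n: \T \to \A$ be the homology functors of the t-structure. We
say that a triangle \emph{has homology $(*)$} if its long exact
homology sequence is isomorphic to $(*)$, extended by zeros on both
sides. Rotation only reindexes the homology sequence and changes some
signs, which does not affect its isomorphism class. We need the
following basic facts, for which see~\cite[\S\S 1.1--1.3]{BBD}.

\begin{itemize}
\item A short exact sequence $0 \to U' \to U \to U'' \to 0$ in $\A$ is
completed to a triangle by a unique morphism $U'' \to U'[1]$, called
its \emph{class}.
\item For $T \in \T$ there are natural morphisms
$T \to T\trr0 \leftarrow H^0T$, and they induce the identity on $H^0$.
\item For $T \in \T$ there is a functorial truncation triangle
$$
(H^{-1}T)[1] \longrightarrow (T\trl0)\trr{-1} \longrightarrow H^0T
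\overset{\kappa_T}\longrightarrow (H^{-1}T)[2].
$$
Its last morphism is the \emph{Postnikov invariant} of $T$. Thus every
$\phi: T \to T'$ satisfies
$\kappa_{T'} \circ H^0\phi = (H^{-1}\phi)[2] \circ \kappa_T$.
\item A triangle $U'[1] \to T \to U'' \overset{\xi}\to U'[2]$ with
$U',U'' \in \A$ is the truncation triangle of $T$. It identifies
$H^{-1}T = U'$, $H^0T = U''$ and $\kappa_T = \xi$, and all other
homologies of $T$ vanish.
\end{itemize}

\smallskip

Toda brackets go back to~\cite{T}. We take them in the form used
in~\cite[Definition 1]{S}.

\begin{defn} \label{defn:toda}
Given morphisms
$X \overset{x}\to Y \overset{y}\to Z \overset{z}\to U$ in $\T$, choose
a triangle
$$
\begin{CD}
Z @>u>> V @>v>> Y[1] @>{y[1]}>> Z[1].
\end{CD}
$$
The \emph{Toda bracket} $\Toda zyx$ consists of the composites $fg$,
where $g: X[1] \to V$ and $f: V \to U$ satisfy $vg = x[1]$ and
$fu = z$.
\end{defn}

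The next lemma is not new. It is what the iterated cofibre description
of the bracket (\cite[Proposition 1.7]{T}, \cite[Proposition 3.3]{CF})
says about the element zero. We include a direct proof.

\begin{lem} \label{lem:toda}
In the situation of Definition~\ref{defn:toda}, let
$$
X \overset{x}\longrightarrow Y \overset{i}\longrightarrow P
\overset{w}\longrightarrow X[1]
\qquad \text{and} \qquad
Q \overset{p}\longrightarrow Z \overset{z}\longrightarrow U
\longrightarrow Q[1]
$$
be triangles. Then $0 \in \Toda zyx$ if and only if $y = p\eta i$ for
some $\eta: P \to Q$.
\end{lem}

\begin{proof}
Consider morphisms of triangles of the form
$$
\begin{CD}
Y @>{-i}>> P @>w>> X[1] @>{x[1]}>> Y[1] \\
@|      @V{\phi}VV   @VgVV          @|  \\
Y @>{-y}>> Z @>u>> V    @>v>>      Y[1].
\end{CD}
$$
Suppose that $vg = x[1]$, $fu = z$ and $fg = 0$. Then (TR3) provides
$\phi$, and $z\phi = fu\phi = fgw = 0$. Hence $\phi = p\eta$ for some
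$\eta$, and $y = \phi i = p\eta i$.

If $y = p\eta i$, we put $\phi = p\eta$ and (TR3) provides $g$. As
$zy = 0$, there is $f$ with $fu = z$. Now $fgw = z\phi = 0$, so
$fg = h \circ x[1] = hvg$ for some $h: Y[1] \to U$. Thus $(f-hv)u = z$
and $(f-hv)g = 0$, as required.
\end{proof}

% -----------------------------------------------------------------------------
\section{The main result}

We cut $(*)$ into four short exact sequences, listed here with their
classes:
\begin{align*}
&0 \to A \overset{a}\to B \overset{p}\to K \to 0 \quad (\delta), &
&0 \to K \overset{m}\to C \overset{q}\to L \to 0 \quad (\gamma), \\
&0 \to L \overset{j}\to D \overset{r}\to M \to 0 \quad (\beta), &
&0 \to M \overset{i}\to E \overset{e}\to F \to 0 \quad (\alpha).
\end{align*}
So $b = mp$, $c = jq$ and $d = ir$. After shifting, the classes become
composable:
$$
\begin{CD}
F @>{\alpha}>> M[1] @>{\beta}>> L[2] @>{\gamma}>> K[3] @>{\delta}>> A[4].
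\end{CD}
$$

\begin{thm} \label{thm:main}
For an exact sequence $(*)$ in the heart $\A$ of a t-structure on a
triangulated category $\T$, these conditions are equivalent:
\begin{enumerate}
\item Some triangle in $\T$ has homology $(*)$.
\item $0 \in \Toda \delta{\gamma\beta}\alpha$.
\item The morphism $\gamma\beta: M \to K[2]$ admits a factorization
$$
M \overset{i}\longrightarrow E \longrightarrow B[2]
\overset{p}\longrightarrow K[2].
$$
\end{enumerate}
\end{thm}

\begin{rem}
The equivalence of (1) and (2) is~\cite[Theorem 2]{S}. It is stated
there in the presence of an exact functor $\Der\A \to \T$ which is the
identity on $\A$, and we shall not need one. If such a functor exists,
it preserves the classes of short exact sequences by their uniqueness,
so our $\alpha,\beta,\gamma,\delta$ are those of~\cite{S}. The
t-structure is allowed to be degenerate.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
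$(2) \Longleftrightarrow (3)$. This is Lemma~\ref{lem:toda} for the
triangles
$$
F \overset{\alpha}\to M[1] \overset{i}\to E[1] \to F[1]
\qquad \text{and} \qquad
B[3] \overset{p}\to K[3] \overset{\delta}\to A[4] \to B[4].
$$

\smallskip

For the other two implications, put $\theta = -\gamma\beta: M \to K[2]$.
Then (3) says that $\theta = p\eta i$ for some $\eta: E \to B[2]$.
Choose a triangle
$C \overset{c}\to D \overset{u}\to W \overset{v}\to C[1]$. The
octahedral axiom for $c = jq$ and the triangles
$$
C \overset{q}\longrightarrow L \overset{-\gamma}\longrightarrow K[1]
\overset{m}\longrightarrow C[1]
\qquad \text{and} \qquad
L \overset{j}\longrightarrow D \overset{r}\longrightarrow M
\overset{\beta}\longrightarrow L[1]
$$
gives a triangle $K[1] \to W \to M \overset{\theta}\to K[2]$ such that
the composites $K[1] \to W \to C[1]$ and $D \to W \to M$ are $m[1]$ and
$r$. Therefore
$$
H^{-1}W = K, \quad H^0W = M, \quad \kappa_W = \theta, \quad
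H^{-1}v = m, \quad H^0u = r.
$$
In each direction we shall produce two morphisms of triangles
$$
\begin{CD}
X  @>x>> Y  @>>>  Z @>>>  X[1]   \\
@VfVV    @VgVV    @VtVV   @VV{f[1]}V \\
X' @>>>  Y' @>>>  V @>w>> X'[1]  \\
@A{f'}AA @A{g'}AA @AsAA   @AA{f'[1]}A \\
C  @>c>> D  @>u>> W @>v>> C[1]
\end{CD}
\eqno{(\dag)}
$$
with $H^{-1}Y' = 0$. They induce a commutative diagram with exact rows:
$$
\minCDarrowwidth16pt
\begin{CD}
H^{-1}Y @>>> H^{-1}Z @>>> H^0X @>>> H^0Y @>>> H^0Z @>>> H^1X \\
@VVV @VVV @VVV @VVV @VVV @VVV \\
0 @>>> H^{-1}V @>>> H^0X' @>>> H^0Y' @>>> H^0V @>>> H^1X' \\
@AAA @AAA @AAA @AAA @AAA @AAA \\
0 @>>> K @>m>> C @>c>> D @>r>> M @>>> 0.
\end{CD}
\eqno{(\ddag)}
$$

\smallskip

$(1) \implies (3)$. Take the given triangle as the top row of $(\dag)$,
rotated so that the top row of $(\ddag)$ can be identified with $(*)$.
In particular $H^0x = c$. Complete $x\trr0: X\trr0 \to Y\trr0$ to the
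middle row of $(\dag)$. Let the first two columns be the natural
morphisms $X \to X\trr0 \leftarrow C$ and $Y \to Y\trr0 \leftarrow D$,
and obtain $t$ and $s$ from (TR3).

The two central columns of $(\ddag)$ consist of identities. So both
$H^{-1}V$ and $K$ are kernels of $c$, and we may identify them through
$H^{-1}s$. Then $m \circ H^{-1}t = b = mp$, whence $H^{-1}t = p$. Also
$H^0t \circ ir = H^0s \circ r$, as both sides equal the morphism
$D \to H^0V$, whence $H^0t \circ i = H^0s$. Naturality of $\kappa$ with
respect to $s$ and $t$ now gives
$$
\theta = \kappa_W = \kappa_V \circ H^0s = \kappa_V \circ H^0t \circ i
= p \circ \kappa_Z \circ i.
$$

\smallskip

$(3) \implies (1)$. Let $\theta = p\eta i$. Define $Z$ and $V$ by
completing $\eta$ and $p\eta$ to triangles, and obtain $t$ and $s$ from
(TR3):
$$
\begin{CD}
B[1] @>>> Z @>>> E @>{\eta}>>   B[2] \\
@VpVV     @VtVV  @|             @VVpV \\
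K[1] @>>> V @>>> E @>{p\eta}>>  K[2] \\
@|        @AsAA  @AiAA          @|   \\
K[1] @>>> W @>>> M @>{\theta}>> K[2].
\end{CD}
$$
The homologies of $Z$ and $V$ are concentrated in degrees $-1$ and $0$,
and
$$
H^{-1}t = p, \quad H^0t = 1_E, \quad H^{-1}s = 1_K, \quad H^0s = i.
$$
This is the third column of $(\dag)$. Put $Y' = D$ and $g' = 1$, and
complete $su: D \to V$ to the middle row. Then put $X = X'$ and
$f = 1$, and complete $wt: Z \to X[1]$ to the top row. The remaining
morphisms $f'$ and $g$ exist by (TR3).

In $(\ddag)$, the first five upward arrows are
$1_0,\ 1_K,\ H^0f',\ 1_D,\ i$, and the last five downward arrows are
$p,\ 1,\ H^0g,\ 1_E,\ 1$. Since $i$ is a monomorphism and $p$ is an
epimorphism, the five lemma shows that $H^0f'$ and $H^0g$ are
isomorphisms. We use them to identify $H^0X = C$ and $H^0Y = D$. By
commutativity, the top row of $(\ddag)$ becomes
$$
H^{-1}Y \longrightarrow B \overset{mp}\longrightarrow
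C \overset{c}\longrightarrow D \overset{ir}\longrightarrow
E \longrightarrow H^1X.
$$

It remains to see that the rest of the homology sequence is zero. The
middle row of $(\dag)$ shows that $H^nX = 0$ for $n \ne 0,1$, and that
$H^0w: E \to H^1X$ is an epimorphism. As $H^0(wt) = H^0w$, the top row
then gives $H^nY = 0$ for $n \ne -1,0$. By exactness,
$H^{-1}Y \to B$ is a kernel of $mp = b$ and $E \to H^1X$ is a cokernel
of $ir = d$. Thus the top row of $(\dag)$ has homology $(*)$.
\end{proof}

% -----------------------------------------------------------------------------
\section{An example}

Since $\delta p = 0$ and $i\alpha = 0$, condition (3) implies Neeman's
conditions $\delta\gamma\beta = 0 = \gamma\beta\alpha$. These say that
$\gamma\beta$ factors through $p$ and, separately, through $i$, whereas
(3) asks for both factorizations at once. \Sto\ exhibited the
difference in~\cite[Example 5]{S}, by computing a Toda bracket in a
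stable module category. With (3), his example can be checked directly
on $\Ext^2$.

\begin{expl}
Let $R = k[x]/(x^3)$ for a field $k$, with ideals $N = (x)$ and
$S = (x^2)$. Let $\A$ be the category of finite dimensional $R$-modules
and $\T = \Der\A$. The sequence in question is
$$
0 \to N \overset{a}\longrightarrow S \oplus R \overset{b}\longrightarrow
R \overset{x^2}\longrightarrow N \overset{x}\longrightarrow
N \overset{x}\longrightarrow S \to 0,
$$
where $a(n) = (-xn,n)$ and $b(s,y) = s + xy$. Here $K = N$ and
$L = M = S$. The class $\beta$ is non-zero, as $N$ is indecomposable.
Composition with $\gamma$ is injective on $\Ext^1_R(M,L)$, as $C = R$
is an injective module. Hence $\gamma\beta \ne 0$.

The minimal free resolutions of $S$ and $N$ have differentials
$x,x^2,x,\dots$ and $x^2,x,x^2,\dots$, respectively, and the inclusion
$i: S \to N$ lifts to the chain map $x,1,x,\dots$. So for any module
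$T$,
$$
\Ext^2_R(S,T) = \Ker(x|_T)/x^2T, \qquad
\Ext^2_R(N,T) = \Ker(x^2|_T)/xT,
$$
and $i^*$ is induced by multiplication by $x$. This identifies the
square on the left with the square on the right:
$$
\begin{CD}
\Ext^2_R(E,B) @>{p_*}>> \Ext^2_R(E,K) \\
@V{i^*}VV               @VV{i^*}V     \\
\Ext^2_R(M,B) @>{p_*}>> \Ext^2_R(M,K)
\end{CD}
\qquad\qquad
\begin{CD}
S @>0>> N/S \\
@V0VV   @VVxV \\
S @>1>> S.
\end{CD}
$$
Both maps into $\Ext^2_R(M,K)$ are surjective, so Neeman's conditions
hold. The diagonal of the square is zero while $\gamma\beta \ne 0$, so
(3) fails. Consequently, no application of the snake lemma produces
this sequence.
\end{expl}

% =============================================================================
\end{document}
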